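# Periodic orbits and Rayleigh waves in scattering from elastic voids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cluster determinant of $N$ traction-free circular voids is considered at high frequency. Under two geometric conditions it is proved to be the product of the ray-splitting Gutzwiller–Voros function and a $2N\times2N$ Rayleigh determinant, with relative error $O(1/\omega)$. The formula remains valid at the Rayleigh resonances and gives their number, widths and splitting.

## 1. Introduction

A group of voids can hold on to an elastic wave in two ways. The wave may bounce from void to void, changing polarization as it goes, or it may circle one void as a Rayleigh wave.

Søndergaard, Cvitanović and Wirzba [1] described the first mechanism by a product $F_G$ over periodic ray-splitting orbits, which they proposed as a factor in the short-wave limit of the cluster determinant. Their derivation is formal: the kernel is assumed to be trace class, and no error is estimated. In [2] they included a formal product over orbits with Rayleigh arcs. They left open whether the growing number of these orbits or their attenuation wins in the end.

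We shall prove that
$$
\operatorname{Det}\mathsf M(\omega)=F_G(\omega)\,\det\bigl(1-\tau(\omega)\,\mathsf G(\omega)\bigr)\,\bigl(1+O(1/\omega)\bigr) \tag{1}
$$
in horizontal strips above an explicit threshold. The diagonal matrix $\tau$ carries the Rayleigh poles of the single voids. To leading order, $\mathsf G$ is $\omega^{-1/2}$ times a convergent sum over rays that link one Rayleigh wave to another. The precise statement is Theorem 1 in Section 7.

The threshold is negative for small voids and for the two-cavity system of [1]. In that case:

- On the real axis $F_G$ alone is accurate to $O(\omega^{-1/2})$, and this exponent is sharp. So attenuation wins.
- All high resonances in the strip are Rayleigh resonances, and their exponentially small widths and splittings follow from (1).

## 2. Scalar case and earlier work

For hard discs the cluster matrix is due to Gaspard and Rice [3]. Wirzba [4] proved that its kernel is trace class and reduced the traces, one at a time, to orbit sums. To justify adding up these sums one must control orbits with about $\log\omega$ bounces. Such control goes back to Ikawa [5] and was developed by Nonnenmacher and Zworski [6]. Trace formulas for these times are proved by Faure [7] for hyperbolic maps and by Moy [8] near Anosov energy levels. Our Lemma 5 adapts the iteration of WKB states in [5,6]. Boundary-layer versions of the scalar determinant are treated rigorously in [9].

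In elasticity, ray-splitting weights were introduced in [10]. Stefanov and Vodev [11] showed that Rayleigh resonances approach the real axis. Their number is known asymptotically for a class of obstacles that includes a strictly convex one [12], and it is bounded from below for any body [13]. These counting results work modulo $O(\omega^{-\infty})$, so they do not resolve widths or splittings. The picture of Rayleigh arcs joined by shear legs is taken from [2].

## 3. Elastodynamics

We consider plane strain with Lamé constants $\lambda,\mu>0$. Let $s_L<s_T$ be the inverse pressure and shear velocities. For real $\xi$ put
$$
\eta_\sigma=(s_\sigma^2-\xi^2)^{1/2}\in\mathbb R_+\cup i\mathbb R_+,\qquad g=\xi^2-s_T^2/2,\qquad D=g^2+\xi^2\eta_L\eta_T .
$$
The only real zeros of the Rayleigh function $D$ are $\pm s_R$. They are simple, and $s_R>s_T$.

The voids are $N\ge2$ discs with centres $X_j$ and radii $a_j$. The concentric circle of radius $b_j=a_js_R/s_T$ is called the *Rayleigh circle*. It is the caustic of the shear rays radiated by a Rayleigh wave. Our first assumption is a no-eclipse condition.

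**(H1)** The closed discs bounded by the Rayleigh circles are disjoint, and none meets the convex hull of two others.

It implies that a direction from disc $j$ to disc $j'$ is never a direction from $j'$ to a disc $j''$. Otherwise a convex combination of the two outer points would lie in disc $j'$.

**Rays.** Let $e(\theta)=(\cos\theta,\sin\theta)$. A leg has a polarization $\sigma$, a slowness vector $p=s_\sigma e(\theta)$, a length $t$ and a travel time $s_\sigma t$. A ray is a chain of legs whose successive bounces lie on different voids. At a bounce point $X_j+a_jn$, the incoming and outgoing vectors obey
$$
p=\xi n^\perp-\eta n,\qquad p'=\xi n^\perp+\eta' n,\qquad \eta,\eta'\ge0 . \tag{2}
$$
We write $q=\eta+\eta'$. The angular momentum of both legs about $X_j$ is $\zeta=a_j\xi$.

A ray may also start or stop on a Rayleigh circle, with a shear leg that is tangent to it and joins it to another disc. Then $\zeta=\pm a_js_R$, and the end is labelled $\kappa=(j,\pm)$. A *link* is a ray with two such ends. A ray is *complete* if in each time direction it either bounces for ever or has such an end. The *word* of a ray lists its voids, polarizations and end labels.

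**(H2)** No complete ray has a bounce with $|\xi|=s_L$.

This excludes the critical angle $\theta_c=\arcsin(s_L/s_T)$. At a critical bounce the angle between $-p$ and $p'$ is $2\theta_c$, $\theta_c+\pi/2$ or $\pi$. Hence both assumptions hold for all sufficiently small voids, provided that no triangle of centres has one of these angles.

**Weights.** The reflection matrix, with rows labelled by the outgoing polarization, is
$$
r=\frac1D\begin{pmatrix}\xi^2\eta_L\eta_T-g^2&2\xi g\sqrt{\eta_L\eta_T}\\-2\xi g\sqrt{\eta_L\eta_T}&\xi^2\eta_L\eta_T-g^2\end{pmatrix}. \tag{3}
$$
For a given ray, let $\alpha$ be the product of its reflection coefficients and $T$ its travel time. Let $\mathbf J$ be the ordered product of the flight and bounce matrices
$$
\begin{pmatrix}1&0\\ s_\sigma t&1\end{pmatrix},\qquad-\begin{pmatrix}\eta/\eta'&q/(a\eta\eta')\\0&\eta'/\eta\end{pmatrix}. \tag{4}
$$
They act on the variations $\bigl(\delta\theta,\ p\cdot(x-X_j)\,\delta\theta-\delta\zeta\bigr)$ at a point $x$ of the ray.

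For $\varepsilon>0$ and real $\gamma$ put
$$
W=e^{-\gamma T}\,\|\mathbf J\|^{-1/2}\prod_{\rm bounces}(|r|+\varepsilon),\qquad Z_n(\gamma,\varepsilon)=\sum_{\text{words with $n$ bounces}}\ \sup W .
$$
The supremum is over the non-glancing rays with the given word. The *threshold* $\gamma_*$ is the infimum of those $\gamma$ for which $\sum_nZ_n<\infty$ for some $\varepsilon$. It is the ray-splitting analogue of Ikawa's threshold. For $\gamma>\gamma_*$ and small $\varepsilon$, the sums $Z_n$ decay exponentially.

There are $O((2N-2)^n)$ words. A flight followed by a bounce has a $(1,1)$ entry of modulus at least $2s_Lt/(s_Ta)$. Thus $\gamma_*<0$ for small voids.

## 4. Scattering determinant

Let $z_\sigma=\omega s_\sigma a$, $m=l^2-z_T^2/2$ and $H=H^+=H^{(1)}$. For a cylinder function $Z$, the traction matrix of [1] is
$$
\mathsf t^Z_l=\frac{2\mu}{a^2}\left[\begin{pmatrix}m&il\\il&-m\end{pmatrix}\operatorname{diag}Z_l(z_\sigma)+\begin{pmatrix}-1&-il\\-il&1\end{pmatrix}\operatorname{diag}z_\sigma Z_l'(z_\sigma)\right].
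$$
Up to a diagonal similarity, the cluster matrix is $\mathsf M=1+\mathsf A$ with $\mathsf A=\mathsf t^J\mathsf U(\mathsf t^+)^{-1}$. The translation matrix $\mathsf U$ preserves polarization and vanishes for $j=j'$. Its other entries are defined by Graf's expansion
$$
H_0(k|x-y|)=\sum_{l,l'}\mathsf U^{jj'}_{ll'}\,\psi_l(x-X_j)\,\tilde\psi_{l'}(y-X_{j'}). \tag{5}
$$
Here $k=\omega s_\sigma$, and in polar coordinates $\psi_l=i^lJ_l(kr)e^{il\phi}$ and $\tilde\psi_l=i^{-l}J_l(kr)e^{-il\phi}$. This differs from the convention of [1] by phase factors and a reflection of the plane, which do not change the determinant.

Put $y_\sigma=z_\sigma H_l'(z_\sigma)/H_l(z_\sigma)$. The Wronskian $J_lH_l'-J_l'H_l=2i/\pi z$ turns $\mathsf T_l=-(\mathsf t_l^+)^{-1}\mathsf t_l^J$ into
$$
\mathsf T_l^{\sigma\sigma'}=-\delta_{\sigma\sigma'}\frac{J_l(z_\sigma)}{H_l(z_\sigma)}+\frac{2i}{\pi}\,\frac{\mathsf E^{\sigma\sigma'}}{\Delta\,H_l(z_\sigma)H_l(z_{\sigma'})}, \tag{6}
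$$
where
$$
\Delta=m^2-l^2+\tfrac12z_T^2(y_L+y_T)-(l^2-1)y_Ly_T,
$$
$$
\mathsf E=\begin{pmatrix}\frac12z_T^2-(l^2-1)y_T&-il(m-1)\\ il(m-1)&\frac12z_T^2-(l^2-1)y_L\end{pmatrix}.
$$
One has $\det\mathsf E=(1-l^2)\Delta$ and $\det\mathsf t_l^+=-(2\mu/a^2)^2H_l(z_L)H_l(z_T)\Delta$. Changing the sign of $l$ only changes the sign of the off-diagonal entries of $\mathsf T_l$. The matrix $\mathsf S_l=1+2\mathsf T_l$ is unitary for real $\omega$, by conservation of energy.

For large $l$ the leading terms of $\Delta$ cancel. Write $y=-l+\epsilon_l$. The Bessel recurrence reads $\epsilon_{l+1}=z^2/(2l-\epsilon_l)$. Once $l\ge2|z|$ and $|\epsilon_l|\le|z|$, this bound persists, and two further steps give $\epsilon_l=z^2/(2l-2)+O(|z|^4/l^3)$. Substitution yields
$$
\Delta=-\tfrac12l(l+1)(z_T^2-z_L^2)+O(|z_T|^4). \tag{7}
$$
The starting condition holds for large $l$ at fixed $\omega$. At high frequency it holds at $l=\lceil2|z_T|\rceil$, by (B1) below.

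Choose radii $b_j'>a_j$ whose discs are disjoint. Let $w$ be the diagonal matrix with entries $|H_l(\omega s_\sigma b_j')|+|H_l'(\omega s_\sigma b'_j)|$.

**Lemma 1.** *For any disjoint voids, and any $\omega\ne0$ at which all $\mathsf t_l^+$ are invertible, $\mathsf A$ is trace class and*
$$
\operatorname{Det}\mathsf M=\operatorname{Det}\bigl(1-(w\mathsf Tw)(w^{-1}\mathsf Uw^{-1})\bigr).
$$

*Proof.* Let $f(x,y)$ have an expansion of the form (5) with coefficients $f_{ll'}$. Take the Fourier coefficients of $f$, $\partial_rf$, $\partial_{r'}f$ and $\partial_r\partial_{r'}f$ on the two circles of radii $b'$. Combining them by the Wronskian in each variable gives
$$
\sum_{l,l'}\frac{|f_{ll'}|}{w_lw_{l'}}\le C_\omega\|f\|_{C^6}, \tag{8}
$$
with $C_\omega$ polynomially bounded at high frequency. Hence $w^{-1}\mathsf Uw^{-1}$ has summable entries.

By (7) and the large-order asymptotics of Bessel functions, the blocks of $\mathsf t^Jw$ and $w(\mathsf t^+)^{-1}$ are $O(|l|^C(a/b')^{|l|})$. So $\mathsf A$ is a product of three trace-class matrices. The identity follows by permuting them cyclically. ∎

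## 5. Rayleigh poles

From now on $\operatorname{Im}\omega$ is bounded and $h=1/\operatorname{Re}\omega\to0$. We fix $b_j'>b_j$ so close to $b_j$ that (H1) still holds for these radii.

Let $z=\omega sa$ and $\nu=a\xi/h$, with $\xi$ real and bounded, and put $\vartheta=\operatorname{Re}\arccos(\xi/s)\in[0,\pi]$. We use the following consequences of the Debye expansions and of Olver's uniform Airy expansions, which allow complex order [14].

**(B1)** For complex orders within $h^{-1/4}$ of $\nu$, the functions $H^\pm(z)$ do not vanish, and
$$
hzH'/H=ia\eta+o(1),\qquad \partial_\nu\log H^\pm=O(1),\qquad \operatorname{Im}\partial_\nu\log H^\pm=\mp\vartheta+o(1).
$$
For real order, $1/H=O(h^{-1/2})$ and $H^-/H^+=O(1)$.

**(B2)** Away from $|\xi|=s$ there are complete expansions in powers of $h$, which may be differentiated. For $|\xi|<s$,
$$
H^\pm_\nu(z)=(2h/\pi a\eta)^{1/2}e^{\pm i(\omega a\eta-\nu\vartheta-\pi/4)}(1+O(h)).
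$$
For $|\xi|>s$, the expansion of $zH'/H$ in powers of $1/z$ at fixed $\nu/z$ has real coefficients.

**(B3)** Put $I(l,r)=\int_r^\infty(l^2/\varrho^2-s^2/h^2)_+^{1/2}d\varrho$. For all integers $l$, up to factors $\exp O(\log h^{-1}+h|l|)$, the modulus of $H_l(\omega sr)$ is $e^{I}$, that of $H_l'$ is at most $e^I$, and those of $J_l,J_l'$ are at most $e^{-I}$.

By (B1), $\Delta=(\omega a)^4(D(\xi)+o(1))$. Together with (7), this bounds $\Delta$ from below except near $\xi=\pm s_R$. There (B2) gives
$$
\Delta=(\omega a)^4\bigl[D(l/\omega a)+D_1(l/\omega a)/\omega a+O(h^2)\bigr]
$$
with $D_1$ real. By Rouché's theorem, for each large $l$ there is exactly one nearby zero. It is simple and has the form
$$
\omega_l=l/(as_R)+\text{real constant}+O(1/l),
$$
and $|\Delta|\ge ch^{-3}|\omega-\omega_l|$ in this zone. These are the familiar Rayleigh poles. We write $\Gamma_l=-\operatorname{Im}\omega_l$.

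Put $d_\sigma=I_\sigma(l,a)-I_\sigma(l,b')$. Away from the poles, (6) and (B3) give
$$
|(w\mathsf T_lw)^{\sigma\sigma'}|\le \exp\bigl(-d_\sigma-d_{\sigma'}+O(\log h^{-1}+h|l|)\bigr). \tag{9}
$$
Here $d_\sigma\ge c|l|$ whenever $|\xi|$ exceeds $s_\sigma$ by a fixed amount. Near $\xi=s_R$ we also have $I_T(l,b')=0$ and $d_L-d_T\ge c/h$.

**Lemma 2.** *Let $e_l$ be the unit vector of the shear mode $l$. In a fixed small disc about $\omega_l$,*
$$
w\mathsf T_lw=\frac{-i\Gamma_l}{\omega-\omega_l}\,f\tilde f^{\,\mathsf T}+O(e^{-c/h}),\qquad f,\tilde f=we_l+O(e^{-c/h}),
$$
*where the first term is the exact pole term. Moreover $\Gamma_l\asymp l\,e^{-2\beta l}$, with $\beta=\operatorname{arccosh}(s_R/s_T)-(1-s_T^2/s_R^2)^{1/2}$.*

*Proof.* At the pole $\det\mathsf E=0$, while $\partial_\omega\Delta$ and all entries of $\mathsf E$ are of exact order $h^{-3}$. So the residue of $\mathsf T_l$ is $\rho_l\,(f_L,1)^{\mathsf T}(-f_L,1)$, where
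$$
|\rho_l|\asymp|H_l(z_T)|^{-2}\asymp le^{-2\beta l},\qquad |f_L|\asymp|H_l(z_T)/H_l(z_L)|.
$$
Both $f_L$ and $w_Lf_L$ are exponentially small, the latter because $d_L-d_T\ge c/h$. The regular part is exponentially small by (9) and the maximum principle.

The pole is not real, because $\mathsf S_l$ is bounded on the real axis. It lies below the axis, because there are no outgoing solutions above it. Unitarity continues to $\mathsf S_l(\bar\omega)^\dagger\mathsf S_l(\omega)=1$. The residue of this identity at $\omega_l$ gives $(\bar f_L,1)\,\mathsf S_l(\bar\omega_l)=0$, whose shear component is
$$
1+\frac{\rho_l(1+|f_L|^2)}{i\Gamma_l}+O(e^{-c/h})=0 .
$$
Hence $\rho_l=-i\Gamma_l(1+O(e^{-c/h}))$. ∎

For each void let $\omega_{j,l_j}$ be a pole nearest to $\omega$. The other poles of that void are at a distance at least $c$. For $\kappa=(j,\pm)$ put
$$
l_\kappa=\pm l_j,\qquad \omega_\kappa=\omega_{j,l_j},\qquad \Gamma_\kappa=\Gamma_{j,l_j},\qquad \tau_\kappa=\frac{-i\Gamma_\kappa}{\omega-\omega_\kappa}.
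$$
Let $e_\kappa$ be the shear mode $l_\kappa$ of void $j$.

## 6. Expanding the cluster determinant

We identify the mode $l$ with the function $e^{il\theta}/\sqrt{2\pi}$ on the circle of directions.

**Translation.** Let $\chi_{jj'}$ be smooth and equal to 1 near the arc of directions from disc $j$ to disc $j'$, with radii $b'$. By (H1) we can arrange that $\chi_{jj'}$ and $\chi_{j'j''}$ have disjoint supports, and that $e(\theta)\cdot(X_{j'}-X_j)>0$ on the first of them. For $y$ in disc $j$ and $x$ in disc $j'$,
$$
H_0(k|x-y|)=\frac1\pi\int\chi_{jj'}(\theta)\,e^{ike(\theta)\cdot(x-y)}d\theta+O(h^\infty)
$$
with all derivatives. Indeed, the cutoff selects that stationary point of Bessel's integral for $2J_0$ which produces the asymptotic series of $H_0$.

Expanded as in (5), the integral has as coefficients the matrix elements of $2V$, where $V$ is multiplication by
$$
\chi_{jj'}(\theta)\,e^{i\omega u(\theta)},\qquad u(\theta)=s_\sigma e(\theta)\cdot(X_{j'}-X_j).
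$$
By (8), $w^{-1}(\mathsf U-2V)w^{-1}=O(h^\infty)$ in trace norm, and $w^{-1}\mathsf Uw^{-1}$ is polynomially bounded in that norm.

**Scattering.** Let $K$ be obtained from $2\mathsf T$ by cutting off the $(\sigma,\sigma')$ entry smoothly, slightly beyond $|\xi|=\min(s_\sigma,s_{\sigma'})$ and before $s_R$. Then $K$ has rank $O(1/h)$. Its norm is $O(1)$ by (6) and (B1). Both $wK$ and $w^{-1}$ are polynomially bounded. By (9) and Lemma 2,
$$
w\mathsf Tw=\tfrac12wKw+\sum_\kappa\tau_\kappa f_\kappa\tilde f_\kappa^{\,\mathsf T}+O(e^{-c/h}). \tag{10}
$$

Everything now depends on the powers of $B=KV$. For a link from $\kappa'$ to $\kappa$, with first and last directions $\theta_{\rm in}$ and $\theta_{\rm out}$, put
$$
\mathcal A=\alpha\,|\mathbf J_{21}|^{-1/2}\,e^{i\omega T+il_{\kappa'}\theta_{\rm in}-il_\kappa\theta_{\rm out}} .
$$

**Proposition 3.** *Assume (H1) and (H2), and let $\gamma_*<\gamma_1\le\operatorname{Im}\omega\le\gamma_2$. There is $c>0$ such that, for every $C_1$ and uniformly for $n\le C_1\log h^{-1}$,*
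$$
\|B^n\|\le Ch^{-1/2}e^{-cn}, \tag{11}
$$
$$
\operatorname{Tr}B^n=\sum_{p,r:\ rn_p=n}\frac{n_p\,\alpha_p^r\,e^{ir\omega T_p}}{|\det(1-\mathbf J_p^r)|^{1/2}}+O(he^{-cn}), \tag{12}
$$
$$
\langle e_\kappa,2VB^ne_{\kappa'}\rangle=\sqrt{2h/\pi}\;e^{-i\pi/4}\Bigl[\sum_{\substack{\text{links }\kappa'\to\kappa\\ n\text{ bounces}}}\mathcal A+O(he^{-cn})\Bigr]. \tag{13}
$$
*Here $p$ runs over oriented prime periodic rays, with $n_p$ bounces. The sums of the absolute values in (12) and (13) are $O(e^{-cn})$ for all $n$.*

The proof is given in the next section. We first deduce the factorization.

Take $n_0\approx C_1\log h^{-1}$ with $C_1$ large, and write any $n$ as a multiple of $n_0$ plus a remainder. Then (11) gives $\|B^n\|\le Ch^{-1/2}e^{-cn/2}$ for all $n$. So $(1-B)^{-1}$ is polynomially bounded, and
$$
\operatorname{Det}(1-B)=\exp\Bigl(-\sum_n\operatorname{Tr}B^n/n\Bigr).
$$
Since $B$ has rank $O(1/h)$, the terms with $n>n_0$ contribute $O(h^2)$ to this series and to the Neumann series. For $n\le n_0$ we use (12) and (13).

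Let $\hat{\mathsf U}=w^{-1}\mathsf Uw^{-1}$, and let $\hat{\mathsf T}$ be $w\mathsf Tw$ without its $2N$ pole terms. Lemma 1 and the formula for a finite-rank perturbation give
$$
\operatorname{Det}\mathsf M=\operatorname{Det}(1-\hat{\mathsf T}\hat{\mathsf U})\,\det(1-\tau\mathsf G),\qquad \mathsf G_{\kappa\kappa'}=\tilde f_\kappa^{\,\mathsf T}\hat{\mathsf U}(1-\hat{\mathsf T}\hat{\mathsf U})^{-1}f_{\kappa'} . \tag{14}
$$
By (10), $\hat{\mathsf T}\hat{\mathsf U}=wBw^{-1}+O(h^\infty)$ in trace norm. The inverse
$$
(1-wBw^{-1})^{-1}=1+wB(1-B)^{-1}w^{-1}
$$
is polynomially bounded. Therefore the inverse in (14) exists, and
$$
\operatorname{Det}(1-\hat{\mathsf T}\hat{\mathsf U})=\operatorname{Det}(1-B)\,(1+O(h^\infty)),\qquad \mathsf G_{\kappa\kappa'}=\langle e_\kappa,2V(1-B)^{-1}e_{\kappa'}\rangle+O(h^\infty). \tag{15}
$$
The two left-hand sides do not depend on $w$ or on the cutoffs. For fixed $l_j$ they are holomorphic in $\omega$.

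## 7. Ray limit and orbits

The power $B^n$ is a sum over at most $C^n$ words of products of blocks of $K$ and $V$, each product having norm at most $C^n$. For $n\le C_1\log h^{-1}$ these factors are polynomial in $1/h$. Errors that are uniformly $O(h^\infty)$ may therefore be dropped.

### One bounce

A block of $K$ is convolution with $K(\varphi)=\frac1{2\pi}\sum_lK_le^{il\varphi}$. Localize the sum smoothly near a value $\xi_0$. If $|\xi_0|>\min(s,s')$, the result is exponentially small.

Otherwise insert $J=(H^++H^-)/2$ in (6) and apply Poisson summation. Each term has the form $e^{\Theta(\nu)}$ times an amplitude, where $\Theta$ is
$$
0,\qquad \log(H^-/H^+),\qquad\text{or}\qquad -\log H(z_\sigma)H(z_{\sigma'}).
$$
By (B1), $\operatorname{Im}\Theta'$ is $0$ in the first case and $\vartheta+\vartheta'+o(1)$ in the other two. By (B1) and Cauchy's inequality, each $\nu$-derivative of $\Theta'$ or of the amplitude gains a factor $h^{1/4}$. Repeated integration by parts shows that the localized kernel is $O(h^\infty)$, with all derivatives, except near
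$$
\varphi\equiv-\vartheta-\vartheta',\qquad\text{or}\qquad \varphi\equiv0\ \text{ when }\sigma=\sigma'. \tag{16}
$$
This argument covers glancing and critical values of $\xi_0$ as well.

The first alternative in (16) is the law (2). Its deflection is strictly monotone in $\xi$, so $\varphi$ determines $\xi$. If this $\xi$ is neither glancing nor critical, (B2) gives
$$
\mathsf S_l=i\,(r+O(h))\,e^{-i\omega aq+il(\vartheta+\vartheta')}
$$
with $r$ as in (3). Stationary phase then yields
$$
K(\varphi)=(2\pi h)^{-1/2}e^{i\pi/4}\sqrt{v''}\,\bigl(r+O(h)\bigr)e^{i\omega v(\varphi)},\qquad v=-aq,\quad v'=\zeta,\quad v''=\frac{a\eta\eta'}q . \tag{17}
$$
The $O(h)$ term is of that size with all derivatives.

### Rays of a word

The *window* of a leg is the part of the word within $\bar n$ legs of it. A cyclic word is repeated periodically for this purpose, and the word of a link is cut off at its ends. For any other word we consider only the *inner* legs, those more than $\bar n+1$ legs from both ends. A word is *admissible* if each of its windows is realized by a ray.

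**Lemma 4.** *There is $c_0>0$ such that, for every small $\delta$, the following holds when $\bar n$ is large.*

*(a) Rays with the same window have middle directions within $\delta/4$ of each other.*

*(b) A cyclic word or the word of a link is realized if and only if it is admissible, and then by exactly one ray. For any other admissible word the inner part is realized, with directions as in (a).*

*(c) At the bounces of the rays in (b), the numbers $\eta$, $\eta'$ and $\bigl||\xi|-s_L\bigr|$ are at least $c_0$.*

*Proof.* Call a chain *formal* if it obeys (2) with $q>0$, but with no condition on the signs of $\eta$ and $\eta'$. By (H1), $q$ is bounded below.

Every finite or cyclic word has a formal chain. As is usual for dispersing billiards, minimize the travel time while the bounce points range over the closed voids. The gradient at a bounce point is $p-p'\ne0$. So at the minimum this point lies on the boundary, and $p'-p$ is a positive multiple of $n$. For a leg that starts or stops on a Rayleigh circle, replace its time by $s_Tt+\zeta\theta$ or $s_Tt-\zeta\theta$. The gradients of these at the other end are $p$ and $-p$.

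For two formal chains with the same word, evaluate $Y=(p-\tilde p)\cdot(x-\tilde x)$ at corresponding ends of legs. Along a leg and at a bounce, $Y$ increases by
$$
\tfrac12s(t+\tilde t)\,|e-\tilde e|^2\qquad\text{and}\qquad (q+\tilde q)\,|x-\tilde x|^2/2a
$$
respectively. It vanishes at a Rayleigh end, and always $|Y|\le C|e-\tilde e|$.

The total increase over a window is thus bounded. On each side of the middle there is therefore either a Rayleigh end or a leg with $|e-\tilde e|^2\le C/\bar n$. Between these two places $Y$ increases by $O(\bar n^{-1/2})$. So the middle legs, and their neighbours, agree up to $O(\bar n^{-1/4})$. This proves (a) and uniqueness.

Next, suppose that the middle bounces of rays realizing longer and longer windows had $|\xi|\to s_L$. A subsequence would converge to a complete ray that violates (H2). Also, $|\xi|\to s_T$ would force $q\to0$. Hence these bounces satisfy (c) with some margin $2c_0$.

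The formal chain of an admissible word is close, at each bounce considered, to such a ray. It is therefore itself a ray there, with margin $c_0$. ∎

### Localization

We use semiclassical wave front relations in the variables $(\theta,\zeta=hl)$. The relation of a product of polynomially bounded, compactly microlocalized operators is contained in the composition of their relations [15, Appendix E].

The factor $V$ maps $\zeta$ to $\zeta+u'(\theta)$, which is the change of centre for the angular momentum. The factor $K$ preserves $\zeta$ and deflects $\theta$ according to (16). Its forward alternative is excluded by the disjoint supports of the neighbouring cutoffs $\chi$. The mode $e_\kappa$ is concentrated on $\zeta=\pm a_js_R$. Since $e\cdot(X_{j'}-X_j)>0$, every leg meets its two discs in the right order.

Consider the product belonging to a window, extended by one leg on each side or applied to its end modes. By the preceding remarks, every point of its relation comes from a ray that realizes the window. If there is no such ray, the product is $O(h^\infty)$.

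If there is one, choose a cutoff $\psi$ that equals 1 within $\delta/2$ of its middle direction and is supported within $\delta$ of it. By Lemma 4(a), inserting $1-\psi$ on the middle leg makes the product $O(h^\infty)$. There are finitely many windows, so these bounds are uniform.

There are finitely many cyclic words shorter than an extended window. For these we use instead that a trace is $O(h^\infty)$ when the relation misses the diagonal.

We may thus discard all inadmissible words and insert the cutoffs $\psi$ leg by leg. By Lemma 4(c), formula (17) then applies at every localized bounce.

The resulting phase is $\Phi=\sum u_i(\theta_i)+\sum v_i(\theta_i-\theta_{i-1})$. It is stationary on the ray of the word, where its value is $T$. For a link one adds $\zeta_{\rm in}\theta_0-\zeta_{\rm out}\theta_n$ with $\zeta=\pm a_js_R$. The remaining factors $e^{\pm i(l_\kappa-\zeta/h)\theta}$ have bounded derivatives and go into the amplitude.

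On the ray,
$$
-u_i''=s\,t_i+(a\eta')_{\rm start}+(a\eta)_{\rm end},
$$
where the term belonging to a Rayleigh end is absent. The Cauchy–Schwarz inequality gives $v''(x-x')^2\le a\eta x^2+a\eta'x'^2$. Consequently
$$
\Phi''\le-\operatorname{diag}(s\,t_i)\le-c, \tag{18}
$$
uniformly in the length of the word. We extend $u_i$ and $v_i$ from their $\delta$-intervals to $\mathbb R$, keeping the second derivatives within $C\delta$ of their values on the ray and the higher derivatives bounded. For small $\delta$, the bound $\Phi''\le-c$ then holds everywhere.

### Many bounces

**Lemma 5.** *Let $K_i$ have norm at most $C$ and kernel*
$$
(2\pi h)^{-1/2}e^{i[u_i(\theta)+v_i(\theta-\theta')]/h}A_i(\theta,\theta').
$$
*Suppose that the $A_i$ have uniformly bounded supports and derivatives, and that the derivatives of order at least two of $u_i,v_i$ are uniformly bounded. Suppose that the Hessian $\Phi''_{\rm in}$ in $\theta_1,\dots,\theta_{n-1}$ is at most $-c$. Then for every $P$ and $n\le C_1\log h^{-1}$, the kernel of $K_n\cdots K_1$ is*
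$$
(2\pi h)^{-1/2}e^{i\Phi_n(\theta_n,\theta_0)/h}(a_0+ha_1)+O(h^P),\qquad a_0=e^{-i\pi(n-1)/4}|\det\Phi''_{\rm in}|^{-1/2}\prod A_i .
$$
*Here $\Phi_n$ is the critical value, and $a_0$ is evaluated at the critical point. Each derivative of $\Phi_n$ of order at least two is $O(n^C)$. For any $\varepsilon'>0$, each derivative of $a_0$ or $a_1$, including order zero, is bounded by*
$$
Cn^C\,|\det\Phi''_{\rm in}|^{-1/2}\prod(|A_i|+\varepsilon'). \tag{19}
$$

*Proof.* For $k\le n$, let $a_{k,r}(\theta_k,\theta_0)$ be the coefficient of $h^r$ in the stationary phase expansion of $K_k\cdots K_1$ in its $k-1$ inner variables [16, Theorem 7.7.5]. It equals $|\det\Phi''_{\rm in}|^{-1/2}$ times a sum of $O(k^{C_r})$ terms. Each term is a product of boundedly many entries of the inverse Hessian and higher derivatives of $\Phi$, times one derivative of $\prod A_i$ of order at most $2r$.

The inverse Hessian has norm at most $1/c$. Differentiating the equation for the critical point shows that each of its derivatives in $(\theta_k,\theta_0)$ is polynomially bounded in $k$. This gives the claim for $\Phi_k$.

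A derivative of bounded order affects boundedly many of the $A_i$, and each affected factor is at most $C(|A_i|+\varepsilon')/\varepsilon'$. So all derivatives of $a_{k,r}$ obey (19). In particular they are $O(k^CC_0^k)$, where $C_0$ depends neither on $r$ nor on the order of the derivative.

Apply $K_{k+1}$ to the expansion for $k$, truncated after $Q$ terms. This is a one-dimensional integral. The second derivative of its phase is a Schur complement of the Hessian, and so is at most $-c$. Stationary phase gives $Q$ terms and a remainder $O(k^{C_Q}C_0^kh^{Q-1})$ with bounded support. The $Q$ terms are those for $k+1$, by uniqueness of asymptotic expansions.

The later factors multiply the $L^2$ norm of this remainder by at most $C^n$. The last factor converts it to a pointwise bound at the cost of $h^{-1/2}$. The total error is thus $O(n^{C_Q}C^nh^{Q-2})$, with the base $C$ independent of $Q$. This is $O(h^P)$ for large $Q$. The terms with $1\le r<Q$ are collected in $ha_1$. ∎

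### Proof of Proposition 3

Linearizing the stationarity equations gives $\delta\zeta\mapsto\delta\zeta+u''\delta\theta$ on a leg and $\delta\theta\mapsto\delta\theta+\delta\zeta/v''$ at a bounce. These are the maps (4). The three-term recursion for tridiagonal determinants, and in the cyclic case Hill's formula [17], give on the ray
$$
\frac{|\det\Phi''|}{\prod v_i''}=\begin{cases}|\det(1-\mathbf J)|&\text{for a cyclic word},\\ |\mathbf J_{21}|&\text{for a link},\end{cases}\qquad\quad \frac{|\det\Phi''_{\rm in}|}{\prod v_i''}=\Bigl|\frac{\partial\theta_n}{\partial\zeta_0}\Bigr|\asymp\|\mathbf J\|. \tag{20}
$$
The last comparison holds because the matrices (4) are nonnegative up to sign, and because by Lemma 4(c) the nonzero entries of a bounce matrix are bounded above and below.

Apply Lemma 5 to the localized factors $VK$, with $e^{-\operatorname{Im}\omega\,(u_i+v_i)}$ included in $A_i$. Where $a_0$ or $a_1$ is nonzero, the critical point is within $O(\delta)$ of the ray in each coordinate. There the Hessian differs from its value on the ray by $O(\delta)$ in norm, so its determinant changes by a factor $e^{O(\delta n)}$. For $\varepsilon'$ and $\delta$ small compared with $\varepsilon$, (17) and (20) bound (19) by
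$$
Cn^Ce^{C\delta n}\,W,\qquad\text{with }\gamma=\gamma_1 .
$$
Choose $\varepsilon$ and $c$ so that $Z_n(\gamma_1,\varepsilon)\le Ce^{-3cn}$. Then choose $\delta$ with $C\delta<c$, and then $\bar n$. The sum of these bounds over all words is $O(e^{-cn})$.

For the norm of $B^n$, the factors outside the inner part of a word are bounded. This proves (11).

For the trace, set $\theta_n=\theta_0$ and integrate. For (13), integrate over both end variables. By (18), the remaining Hessian in one or two variables is at most $-c$. Stationary phase gives the leading term, with an error of $h$ times the bound just summed.

Each integration produces a factor $e^{-i\pi/4}$, and each bounce a factor $e^{i\pi/4}$. These cancel for a cyclic word, and one factor $e^{-i\pi/4}$ is left for a link. Together with (20), this gives (12) and (13).

Finally, $|\det\Phi''|\ge c\,|\det\Phi''_{\rm in}|$ by (18). So each term of the ray sums is $O(W)$, with no restriction on $n$. ∎

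Inserting Proposition 3 in (14) and (15) gives the main result.

**Theorem 1.** *Assume (H1) and (H2), and let $\gamma_*<\gamma_1<\gamma_2$. In the strip $\gamma_1\le\operatorname{Im}\omega\le\gamma_2$, the series in*
$$
F_G=\exp\Bigl(-\sum_p\sum_{r\ge1}\frac{\alpha_p^r\,e^{ir\omega T_p}}{r\,|\det(1-\mathbf J_p^r)|^{1/2}}\Bigr),\qquad \mathcal G_{\kappa\kappa'}=\sum_{\text{links }\kappa'\to\kappa}\mathcal A
$$
*converge absolutely. Uniformly in the strip, as $\operatorname{Re}\omega\to\infty$,*
$$
\operatorname{Det}\mathsf M=F_G\,\bigl(1+O(1/\omega)\bigr)\,\det(1-\tau\mathsf G),
$$
*where*
$$
\tau=\operatorname{diag}\frac{-i\Gamma_\kappa}{\omega-\omega_\kappa},\qquad \mathsf G=\sqrt{\frac2{\pi\omega}}\;e^{-i\pi/4}\bigl(\mathcal G+O(1/\omega)\bigr).
$$
*For fixed $l_j$, the matrix $\mathsf G$ and the factor $1+O(1/\omega)$ are holomorphic. No neighbourhood of the Rayleigh poles is excluded.*

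In particular, $\operatorname{Det}\mathsf M=F_G(1+O(1/\omega))$ whenever $|\omega-\omega_\kappa|\ge\Gamma_\kappa|\omega|^{1/2}$ for all $\kappa$.

On the real axis $|\tau_\kappa|\le1$. So if $\gamma_*<0$,
$$
\operatorname{Det}\mathsf M=F_G\,\bigl(1+O(\omega^{-1/2})\bigr)\qquad\text{for all large real }\omega. \tag{21}
$$
The series $\sum_k\operatorname{Tr}(\tau\mathsf G)^k/k$ is the sum over orbits with Rayleigh arcs, with the windings summed into $\tau$. On the real axis it converges geometrically, with ratio $O(\omega^{-1/2})$. This answers the question of [2] under our assumptions.

## 8. Resonances

The resonances are the frequencies at which the null-field system $\mathsf t^++\mathsf t^J\mathsf U$ has a kernel. They are counted as zeros of $\operatorname{Det}\mathsf M$ times those factors $\det\mathsf t^+_l$ that vanish nearby.

**Theorem 2.** *Assume (H1), (H2) and $\gamma_*<\gamma_1<0$. Consider the resonances with $\operatorname{Im}\omega\ge\gamma_1$ and large real part.*

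*(a) They lie in the discs $|\omega-\omega_{j,l}|\le C\,\Gamma_{j,l}\,l^{-1/2}$. Each connected component of the union contains two resonances for each of its discs. Their widths are therefore $\Gamma_{j,l}(1+O(l^{-1/2}))$, and their number up to $\operatorname{Re}\omega=\Omega$ is $2s_R\Omega\sum_ja_j+O(1)$.*

*(b) If the radii are equal, the $2N$ resonances near $\omega_l$ are*
$$
\omega_l-i\Gamma_l\sqrt{\frac2{\pi\omega_l}}\;e^{-i\pi/4}\bigl(g_k+O(l^{-1/(2N)})\bigr), \tag{22}
$$
*where $g_1,\dots,g_{2N}$ are the eigenvalues of $\mathcal G(\omega_l)$.*

*Proof.* There are no resonances above the real axis. In the strip $F_G$ does not vanish, and the only zeros of the $\det\mathsf t_l^+$ are the Rayleigh poles. By Theorem 1, the resonances are the zeros of
$$
\det\bigl[\operatorname{diag}(\omega-\omega_\kappa)+i\operatorname{diag}(\Gamma_\kappa)\,\mathsf G(\omega)\bigr].
$$
Outside the discs this matrix is strictly diagonally dominant, and it stays so when $\mathsf G$ is scaled down to zero. The argument principle gives (a).

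For (b), substitute (22) with an unknown $g$ in place of the bracket. The equation becomes $\det(g-\mathcal G(\omega_l)+O(1/l))=0$ for bounded $g$. Rouché's theorem gives the claim. ∎

### Two cavities

Take two voids of radius $a$ with centres a distance $R$ apart. At a bounce, the angle between $-p$ and $p'$ is at most $2\arcsin(b/(R-a))$. At a critical bounce it is at least $2\theta_c$. Hence (H1) and (H2) hold if
$$
R>2b\qquad\text{and}\qquad b/(R-a)<s_L/s_T .
$$
For the polyethylene example of [1,2], $R=6a$ and $b\approx1.053a$. The second condition reads $0.211<0.277$, so this example is covered.

Every word has a formal chain along the axis. By the proof of Lemma 4, all but boundedly many bounces of a long ray are therefore as close to normal as we please. A conversion there costs a factor $O(\varepsilon)$. A run of $k$ legs of one polarization expands by $(\Lambda+o(1))^k$, where $\Lambda=(R-a+\sqrt{R^2-2Ra})/a$. The pure shear orbit thus sets the threshold:
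$$
\gamma_*=-\frac{\ln\Lambda}{2s_T(R-2a)}<0 .
$$

The links without bounces are the outer and inner common tangents of the Rayleigh circles, that is, the legs of the "oval" and "figure eight" of [2]. With $d=\sqrt{R^2-4b^2}$ their weights are
$$
\mathcal A_{\rm o}=\frac{e^{i\omega s_TR}}{\sqrt{s_TR}},\qquad \mathcal A_8=\frac{e^{i\omega s_Td+2il\arcsin(2b/R)}}{\sqrt{s_Td}} .
$$
Now let $R/a$ be large. By (4), the links with $n$ bounces contribute at most $(s_TR)^{-1/2}(Ca/R)^{n/2}$. The two reflection symmetries diagonalize $\mathcal G$, so its four eigenvalues are
$$
g=\pm\mathcal A_{\rm o}\pm\mathcal A_8+O\bigl((s_TR)^{-1/2}(a/R)^{1/2}\bigr).
$$
For every $l$, one of $\mathcal A_{\rm o}\pm\mathcal A_8$ has modulus at least $|\mathcal A_{\rm o}|$. The quartet of resonances therefore has a spread of exact order $\Gamma_l\,l^{-1/2}$.

The exponent in (21) is sharp as well. At $\omega=\operatorname{Re}\omega_l$ we have $\tau=-1$, and so
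$$
\operatorname{Det}\mathsf M/F_G=1+\operatorname{Tr}\mathsf G+O(1/\omega).
$$
A link from $\kappa$ to itself has an odd number of bounces. The four links with one bounce have equal weights, by symmetry, of modulus asymptotic to $(2s_TR^2/a)^{-1/2}$ as $R/a\to\infty$. All the others together are smaller by a factor $O(a/R)$. For fixed large $R/a$, it follows that $|\operatorname{Tr}\mathsf G|\ge c\,\omega^{-1/2}$ at these frequencies.

## 9. Summary

The kernel of the elastic cluster determinant is trace class for any disjoint circular voids. Under (H1) and (H2), the determinant equals the ray-splitting product of [1] times a finite Rayleigh determinant, with relative error $O(1/\omega)$ in every strip above $\gamma_*$. When $\gamma_*<0$, this locates all high resonances in the strip on the scale of their exponentially small widths.

The proof does not cover complete rays at the critical angle or voids of other shapes. It also does not reach below $\gamma_*$, where the regular pressure resonances plotted in [1] lie.

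## References

1. N. Søndergaard, P. Cvitanović and A. Wirzba, *Periodic orbits in scattering from elastic voids*, arXiv:nlin/0603043.
2. A. Wirzba, N. Søndergaard and P. Cvitanović, *Wave chaos in elastodynamic cavity scattering*, Europhys. Lett. **72**, 534 (2005), arXiv:nlin/0108053.
3. P. Gaspard and S. A. Rice, J. Chem. Phys. **90**, 2255 (1989).
4. A. Wirzba, Phys. Rep. **309**, 1 (1999).
5. M. Ikawa, Ann. Inst. Fourier **38**(2), 113 (1988).
6. S. Nonnenmacher and M. Zworski, Acta Math. **203**, 149 (2009).
7. F. Faure, Ann. Inst. Fourier **57**, 2525 (2007), arXiv:nlin/0610004.
8. J. Moy, arXiv:2610.09046.
9. Y.-L. Fang and A. Strohmaier, Ann. Math. Québec **46**, 55 (2022); A. Hofmann and A. Strohmaier, arXiv:2605.21201.
10. L. Couchman, E. Ott and T. M. Antonsen, Phys. Rev. A **46**, 6193 (1992).
11. P. Stefanov and G. Vodev, Ann. Inst. H. Poincaré Phys. Théor. **60**, 303 (1994); Duke Math. J. **78**, 677 (1995); Commun. Math. Phys. **176**, 645 (1996).
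12. J. Sjöstrand and G. Vodev, Math. Ann. **309**, 287 (1997).
13. P. Stefanov, Indiana Univ. Math. J. **49**, 405 (2000).
14. F. W. J. Olver, Phil. Trans. R. Soc. A **247**, 328 (1954); *Asymptotics and Special Functions*, Academic Press, 1974, Chapters 10–11.
15. S. Dyatlov and M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, 2019.
16. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
17. R. S. MacKay and J. D. Meiss, Phys. Lett. A **98**, 92 (1983).
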